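# Reduction of minimal Lagrangian submanifolds from the first variation formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kajigaya proved a reduction theorem for Kähler manifolds with $\rho=C\omega+n\,dd^cf$ and $C\neq0$. An invariant Lagrangian submanifold with exact weighted mean curvature form lies in the zero level of the canonical moment map, and on that level the mean curvature form descends to the Kähler quotient. We prove the full theorem in about a page, by applying the pointwise first variation formula twice. We also give a short proof of his companion theorem on cohomogeneity one actions.

## 1. The theorem

Let $(M,g,J)$ be a Kähler manifold of complex dimension $n$, with Kähler form $\omega=g(J\cdot,\cdot)$. Put $d^cu=-du\circ J$. Suppose that the Ricci form satisfies
$$\rho=C\omega+n\,dd^cf,\qquad C\neq0,$$
and let $h=e^{2f}g$.

Let a compact connected Lie group $K$ of dimension $l$ act on $M$ by holomorphic isometries. As in [Ka, §2.3], $f$ is understood to be $K$-invariant. This is automatic for compact $M$, and §4.2 deals with non-invariant $f$. We use the same letter for $X\in\mathfrak k$ and for the vector field it generates, and we write $\mathfrak k_p=T_p(Kp)$.

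The *canonical moment map* $\mu:M\to\mathfrak k^*$ has components
$$\mu^X=\frac1C\Big(-\frac12\operatorname{div}_g JX+n\,d^cf(X)\Big)=-\frac1{2C}\operatorname{div}_h JX. \tag{1}$$
The first expression is the definition in [Ka]. The second equals it because $dv_h=e^{2nf}dv_g$. For completeness, we check in §4.1 that $\mu$ is a moment map.

Suppose that $0$ is a regular value of $\mu$ and that $K$ acts freely on $Z=\mu^{-1}(0)$. Let $\pi:Z\to M_0=Z/K$ be the Kähler quotient, of complex dimension $m=n-l$. Since $T_pZ=(J\mathfrak k_p)^\perp$, the horizontal space
$$E_p=T_pZ\cap\mathfrak k_p^\perp=(\mathfrak k_p+J\mathfrak k_p)^\perp$$
is $J$-invariant. The isomorphisms $\pi_*:E_p\to T_{\pi(p)}M_0$ carry $J,g,\omega,h$ to tensors $J_0,g_0,\omega_0,h_0$ on $M_0$. The *Hsiang–Lawson metric* of $h$ is
$$h_{HL}=\operatorname{vol}_h(Kp)^{2/m}\,h_0\quad\text{at }\pi(p).$$

For a Lagrangian submanifold $L\subset M$, let $H$ be the trace of its second fundamental form with respect to $h$. If $L$ is $K$-invariant and lies in $Z$, then $L_0=L/K$ is Lagrangian in $M_0$. Let $H_0$ be its mean curvature vector with respect to $h_{HL}$. The *mean curvature forms* are
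$$\alpha=h(JH,\cdot)|_{TL},\qquad \beta=h_{HL}(J_0H_0,\cdot)|_{TL_0}.$$
If $m=0$, then $M_0$ is discrete and $\beta=0$.

**Theorem A** (Kajigaya [Ka, Theorem 2.11]). *Let $L\subset M$ be a $K$-invariant embedded Lagrangian submanifold.*

**(a)** *If $\alpha$ is exact, in particular if $L$ is minimal for $h$, then $L\subset\mu^{-1}(0)$.*

**(b)** *Suppose that $0$ is a regular value of $\mu$, that $K$ acts freely on $\mu^{-1}(0)$, and that $L\subset\mu^{-1}(0)$. Then*
$$\pi^*\beta=\alpha.$$
*In particular, $L$ is minimal for $h$ if and only if $L_0$ is minimal for $h_{HL}$.*

Neither $M$ nor $L$ need be compact, $C$ may have either sign, and (a) assumes nothing about stabilizers.

## 2. Previous work and what is new

Hsiang and Lawson [HL] showed that invariant minimal submanifolds correspond to minimal submanifolds of the orbit space, with a metric rescaled by orbit volume. The canonical moment map goes back to Futaki [Fu]; for its divergence form see [Go2, Po]. In the Kähler–Einstein case, Goldstein [Go1] constructed torus-invariant minimal Lagrangians in its zero level. Pacini [Pa] and Bedulli–Gori [BG, §2] proved that a Lagrangian orbit is minimal exactly when it lies in that level. Recently, Fujihara, Kajigaya and Wood [FKW] have applied Kajigaya's reduction to Lagrangian mean curvature flow.

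The simplest earlier proof of Theorem A that I know is the original one [Ka, §§2.2–2.3]. It first works in the Kähler metrics $g$ and $g_0$. It computes the mean curvature of the orbits using a connection on the vertical bundle, and compares the mean curvatures of $L$ in $M$, of $L$ in $Z$, and of $L_0$ in $M_0$. It then makes three conformal changes and checks that the correction terms cancel. Seven mean curvature vectors occur along the way.

What is new here is the proof, which works directly in $h$ and $h_{HL}$ and uses only the two mean curvature vectors in the statement. It adapts two known ideas.

1. The computation for $g$ in [Pa, BG, Ka] identifies a trace over $TL$ with half a trace over $TM$. When written with a Lie derivative in place of a covariant derivative, it needs only a Hermitian metric. It therefore applies to $h$ itself, and by (1) it produces exactly $\mu$.
2. The volume identity behind [HL] holds for each tangent parallelepiped. Differentiating it in that form gives the equality of the two 1-forms on horizontal vectors, and not merely an equivalence between minimality conditions.

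No correction terms arise. We need no mean curvature of orbits, no comparison of Levi-Civita connections, and no conformal change formula for mean curvature. None of the results cited above is used in the proof.

## 3. Proof of Theorem A

Let $Y$ be a local vector field tangent to $L$. Then $JY$ is normal to $L$ and $\alpha(Y)=-h(H,JY)$. Let $\Phi_t$ be any local deformation of $L$ with initial velocity $JY$. The first variation formula for the volume element says that
$$\alpha(Y)_p=\frac12\operatorname{tr}_{T_pL}\Big(\frac{d}{dt}\Big|_{0}\Phi_t^*h\Big)=\frac{d}{dt}\Big|_{0}\log|\Phi_{t*}\xi|_h,\qquad 0\ne\xi\in\Lambda^nT_pL. \tag{2}$$
Indeed, each of the three terms equals $\sum_i h(\nabla^h_{e_i}JY,e_i)$, where $e_1,\dots,e_n$ is an orthonormal basis of $T_pL$. The same formula holds for $\beta$ in $(M_0,h_{HL},J_0)$.

### Step 1: directions along the orbits

Let $X\in\mathfrak k$. It is tangent to $L$. Since $X$ is a real holomorphic vector field, so is $JX$. Hence the symmetric tensor $b=\mathcal L_{JX}h$ satisfies $b(J\cdot,J\cdot)=b$. Since $L$ is Lagrangian, the vectors $e_i,Je_i$ form an orthonormal basis of $T_pM$. Applying (2) to the flow of $JX$ gives
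$$\alpha(X)=\tfrac12\operatorname{tr}_{TL}b=\tfrac14\operatorname{tr}_{TM}b=\tfrac12\operatorname{div}_hJX=-C\mu^X\quad\text{on }L. \tag{3}$$

Suppose that $\alpha=du$. The form $\alpha$ is $K$-invariant, so after averaging over $K$ we may take $u$ to be invariant. Then $\alpha(X)=Xu=0$, and (3) gives $\mu|_L=0$. This proves (a).

### Step 2: horizontal directions

Assume the hypotheses of (b). By (3), both $\alpha$ and $\pi^*\beta$ vanish on $\mathfrak k_p$. It remains to compare them on $T_pL\cap E_p$, so we may assume $m>0$.

For $q\in Z$, the diffeomorphism $K\to Kq$ pulls $h$ back to a left-invariant metric. So for a suitably scaled basis $X_1,\dots,X_l$ of $\mathfrak k$, independent of $q$, we have $\operatorname{vol}_h(Kq)=|X_1\wedge\dots\wedge X_l|_h(q)$. The volume of a parallelepiped is base times height. Thus for all $w_1,\dots,w_m\in T_qZ$,
$$
\begin{aligned}
|X_1\wedge\dots\wedge X_l\wedge w_1\wedge\dots\wedge w_m|_h
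&=\operatorname{vol}_h(Kq)\,|\pi_*w_1\wedge\dots\wedge\pi_*w_m|_{h_0}\\
&=|\pi_*w_1\wedge\dots\wedge\pi_*w_m|_{h_{HL}}.
\end{aligned}\tag{4}
$$

Let $Y_0$ be a vector field on $L_0$ near $\pi(p)$. Its horizontal lift $Y$ is tangent to $L=\pi^{-1}(L_0)$. Extend $J_0Y_0$ to a local vector field on $M_0$, with flow $\Psi_t$. Let $\Phi_t$ be the flow on $Z$ of the horizontal lift of this extension. Then:

- $\pi\circ\Phi_t=\Psi_t\circ\pi$;
- $\Phi_t$ commutes with $K$, so $\Phi_{t*}X_i=X_i$;
- the initial velocity of $\Phi_t$ along $L$ is $JY$, by the definition of $J_0$.

Choose a basis $X_1,\dots,X_l,w_1,\dots,w_m$ of $T_pL$ and let $\xi$ be its wedge product. Then $\xi_0=\pi_*w_1\wedge\dots\wedge\pi_*w_m$ spans $\Lambda^mT_{\pi(p)}L_0$. Applying (4) at $q=\Phi_t(p)$ to the vectors $\Phi_{t*}w_j$ gives
$$|\Phi_{t*}\xi|_h=|\Psi_{t*}\xi_0|_{h_{HL}}.$$
By (2), the logarithmic derivative of this identity at $t=0$ is $\alpha(Y)=\beta(Y_0)$. Every vector in $T_pL\cap E_p$ occurs as some $Y_p$, so $\alpha=\pi^*\beta$.

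Finally, $JH$ is tangent to $L$, so $\alpha=0$ if and only if $H=0$. The same holds for $\beta$ and $H_0$. Since $\pi:L\to L_0$ is a surjective submersion, the two minimality conditions are equivalent. This proves (b). ∎

## 4. Two points about the setting

### 4.1. Formula (1) defines a moment map

The statement of Theorem A presupposes this known fact. We include a proof so that nothing depends on [Ka]. It is a coordinate version of the argument in [Go2, Lemma 1].

Equivariance follows from (1), since $K$ preserves $h$ and $J$. Near a point where $X\ne0$, choose holomorphic coordinates $z_j=x_j+iy_j$ with $X=\partial/\partial x_1$, and write $dv_h=e^\psi\,dx\,dy$. Then $X\psi=0$, and (1) reads
$$2C\mu^X=-\partial\psi/\partial y_1=d^c\psi(X).$$
Since $\rho=-\frac12dd^c\log\det(g_{j\bar k})$, we also have $dd^c\psi=-2\rho+2n\,dd^cf=-2C\omega$. Cartan's formula gives
$$0=\mathcal L_Xd^c\psi=2C\,(d\mu^X-i_X\omega).$$
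On the interior of the zero set of $X$, both $d\mu^X$ and $i_X\omega$ vanish. By continuity, $d\mu^X=i_X\omega$ everywhere. ∎

### 4.2. Invariance of $f$

In [Ka], the invariance of $f$ is inferred from that of $\rho$ and $\omega$. This is valid for compact $M$, since $k^*f-f$ is pluriharmonic and has integral zero on each component. For noncompact $M$ it is a normalization, achieved by replacing $f$ with its $K$-average $\bar f$.

The statement needs this normalization. Without it, $h$ need not descend to the quotient and (1) need not be a moment map. For example, take flat $\mathbb C$ with $X=\partial_\theta$, $C=2$ and $f=-|z|^2/2+\operatorname{Re}z$. Formula (1) gives $\frac12(1-|z|^2+\operatorname{Re}z)$, which is not rotation invariant.

Our argument nevertheless gives (a) for an arbitrary $f$. Write $\alpha_f$ and $\mu_f$ to show the dependence on $f$. The derivation of (3) did not use invariance, so $\alpha_f=du$ implies $Xu=-C\mu_f^X$ on $L$ for all $X\in\mathfrak k$. Pulling back by $k\in K$ gives $X(k^*u)=-C\mu^X_{k^*f}$. Since $\mu_f$ is affine in $f$, averaging over $k$ shows that $L$ lies in the zero level of the moment map $\mu_{\bar f}$.

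## 5. The companion theorem

Kajigaya applies Theorem A to the quotients provided by a second theorem. That theorem also has a short proof, which is not needed for anything above.

**Theorem B** ([Ka, Theorem 3.7]). *Let $M$ be a closed connected Kähler–Einstein manifold with $\rho=C\omega$ and $C>0$. Let a compact connected subgroup $S$ of $G=\operatorname{Aut}(M,\omega,J)^0$ act with cohomogeneity one. Suppose that the identity component $T$ of its centralizer in $G$ is nontrivial. Then:*

1. *$T$ is a circle, and its canonical moment map $u$ is an isoparametric function whose level sets are the $S$-orbits.*
2. *$0$ is a regular value of $u$, and $T$ acts freely on $u^{-1}(0)$.*
3. *$M_0=u^{-1}(0)/T$ is a compact Kähler–Einstein manifold of positive Ricci curvature, on which $S$ acts transitively by holomorphic isometries.*

Thus $M_0\cong S/\{s\in S:sp\in Tp\}$ for $p\in u^{-1}(0)$, which is the space denoted $S/TS_p$ in [Ka]. Here *isoparametric* means that $|\nabla u|^2$ and $\operatorname{div}\nabla u$ are smooth functions of $u$.

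We use four classical facts.

- The orbit space $M/S$ is either a circle, with all orbits principal, or a closed interval whose interior corresponds to the principal orbits. At a point of an end orbit, the stabilizer is transitive on the unit normal sphere [Mo].
- A smooth even function of $t$ is a smooth function of $t^2$ [Wh].
- The ordinary mean curvature form of a Lagrangian submanifold $L$ of a Kähler manifold has exterior derivative $\rho|_L$ [Da].
- On a closed manifold with $\operatorname{Ric}\le0$, every Killing field is parallel [Bo].

*Proof.* Take $f=0$, and let $Sp$ be a principal orbit. An element of $T$ fixing $p$ fixes the hypersurface $Sp$ pointwise. Its differential at $p$ is complex linear, so it is the identity, and hence the isometry itself is the identity. Thus $T$ acts freely on the union of the principal orbits.

For $X\in\mathfrak t$, the function $\mu^X$ is $S$-invariant by (1), so its gradient $JX$ is normal to $Sp$. Therefore $X\mapsto JX_p$ embeds $\mathfrak t$ in a line, and the compact group $T$ is a circle.

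Fix $X\neq0$ in $\mathfrak t$ and put $u=\mu^X$. This function has no critical point on a principal orbit. So $M/S$ is an interval on which $u$ is strictly monotone, and the level sets of $u$ are the orbits. By (1), $\operatorname{div}\nabla u=-2Cu$. Hence $\int_Mu=0$ and $\min u<0<\max u$. It follows that $u^{-1}(0)$ is a principal orbit, which proves assertion 2.

We have $|\nabla u|^2=a(u)$, with $a$ smooth between the extreme values of $u$. Let $\gamma(t)$ be a unit normal geodesic starting on an end orbit. Along $\gamma$, both $u$ and $|\nabla u|^2$ are even in $t$, so they are smooth functions of $t^2$. The Hessian of $u$ at $\gamma(0)$ vanishes along the orbit, is scalar on the normal space, and has trace $-2Cu\neq0$. Therefore $(u\circ\gamma)''(0)\ne0$, and $t^2$ is locally a smooth function of $u$. So $a$ is smooth at the endpoints too, which proves assertion 1.

Since $S$ commutes with $T$, it acts transitively on $M_0$ by holomorphic isometries, and all $T$-orbits in $u^{-1}(0)$ have the same length. If $n=1$, then $M_0$ is a point and we are done. Otherwise $h_{HL}$ is a constant multiple of $g_0$, so $\beta$ is the ordinary mean curvature form for $g_0$.

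Let $\rho_0$ be the Ricci form of $M_0$, and suppose $\omega_0(v,w)=0$. In a Darboux chart, choose a Lagrangian $L_0$ tangent to $v$ and $w$. Then $L=\pi^{-1}(L_0)$ is Lagrangian, and Theorem A(b) gives
$$\pi^*(\rho_0|_{L_0})=\pi^*d\beta=d\alpha=C\omega|_L=0.$$
Thus $\rho_0(v,w)=0$ whenever $\omega_0(v,w)=0$. Writing $\rho_0=\omega_0(A\cdot,\cdot)$, we see that every nonzero vector is an eigenvector of $A$. Hence $\rho_0=\lambda\omega_0$, and $\lambda$ is constant by homogeneity.

Finally, choose $Y\in\mathfrak s$ inducing a nonzero Killing field on $M_0$. The $T$-invariant function $\mu^Y$ descends to a Hamiltonian for this field. The field therefore has a zero, so it is not parallel. Hence $\lambda>0$. ∎
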